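\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\bs}{\mathit{bs}}
\newcommand{\fbs}{\mathit{fbs}}
\newcommand{\domain}{\mathcal{X}}
\newcommand{\universe}{\mathcal{U}}
\newcommand{\chunk}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Complexity Measures on the Symmetric Group via Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dafni, Filmus, Lifshitz, Lindzey and Vinyals proved that degree, decision tree complexity, sensitivity and the other standard complexity measures are polynomially related for Boolean functions on the symmetric group. We give a short proof of their theorem which uses no representation theory.

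The proof consists of two lemmas about copies of the Boolean cube on which the function has full degree. First, by telescoping, the edges of such a cube can be taken to be transpositions, so that Huang's theorem applies. Second, such a cube of maximum dimension tells a decision tree what to query.

The same lemmas lower the decision tree depth of Boolean degree~$d$ functions from $O(d^8)$ to $8d^3$, and extend the sensitivity theorem to perfect matchings in hypergraphs.
\end{abstract}

\section{Introduction} \label{sec:introduction}

For a Boolean function on $\bits^n$, the usual measures of query complexity all agree up to polynomial factors. This is the outcome of work of Nisan~\cite{Nisan}, Nisan and Szegedy~\cite{NS}, Beals et al.~\cite{BBCMW} and others, completed by Huang's solution of the sensitivity conjecture~\cite{Huang}.

Dafni, Filmus, Lifshitz, Lindzey and Vinyals~\cite{DFLLV} found the corresponding theory for functions of a permutation $\pi \in S_n$. Here a polynomial is a polynomial in the entries of the permutation matrix, a query asks for some $\pi(i)$ or some $\pi^{-1}(j)$, and sensitivity counts disjoint transpositions that change the value of the function.

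\begin{theorem}[{\cite[Theorem 1.1]{DFLLV}}] \label{thm:intro-main}
For functions $f\colon S_n \to \bits$, the measures below are bounded by polynomials in one another, uniformly in $n$: degree and approximate degree; decision tree complexity and quantum query complexity; certificate complexity and unambiguous certificate complexity; sensitivity, block sensitivity and fractional block sensitivity.
\end{theorem}

Their proof has two parts. To build decision trees, they bound the size of minimal sensitive blocks, assemble the blocks into certificates, and then query certificates. To handle sensitivity, they invoke the theorem of Ellis, Friedgut and Pilpel~\cite{EFP} which expresses degree through the isotypic decomposition of $\RR[S_n]$. They span each component by signed sums indexed by pairs of tabloids, and cut the supports of these ``pseudo-characters'' into Boolean cubes, where Huang's theorem applies.

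Can the cubes be found directly? Any $k$ permutations $\sigma_1,\dots,\sigma_k \neq \mathrm{id}$ with disjoint supports define a cube $\{\pi \sigma_1^{t_1} \cdots \sigma_k^{t_k} : t \in \bits^k\}$ through $\pi$. Let the \emph{cube degree} $\kappa(f)$ be the largest degree of a restriction of $f$ to such a cube. We deduce Theorem~\ref{thm:intro-main} from the following inequalities, in which $s$, $\bs$ and $D$ stand for sensitivity, block sensitivity and decision tree complexity.

\begin{theorem} \label{thm:intro-cubes}
Every $f\colon S_n \to \bits$ satisfies
\[
 \kappa(f) \leq \min\bigl(\deg(f), s(f)^2\bigr), \qquad \bs(f) \leq 2\kappa(f)^2, \qquad D(f) \leq 4\kappa(f)\bs(f).
\]
In particular, $D(f)$ is at most each of $4\bs(f)^3$, $8\deg(f)^3$ and $8s(f)^6$.
\end{theorem}

The point of the definition is that the $\sigma_i$ are arbitrary. This makes $\bs \leq 2\kappa^2$ immediate from the result of Nisan and Szegedy. On the other hand, writing each $\sigma_i$ as a product of transpositions and telescoping shows that transpositions already attain $\kappa$, and then Huang's theorem gives $\kappa \leq s^2$. Finally, a cube attaining $\kappa$ behaves like a monomial of top degree: querying the positions and values that it moves exposes a sensitive block of the input. The only results we import for the proof are these two theorems about $\bits^n$, both of which are also used in~\cite{DFLLV}.

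The bounds in~\cite{DFLLV} are $D \leq 18\bs^4$ and $D = O(\deg^8)$; the latter is still the bound recorded in the recent paper~\cite[Table 1]{FI}. Whether the cubic bound of Midrijanis~\cite{Midrijanis} extends beyond the Boolean cube is asked in~\cite[Section 9]{DFLLV}.

\paragraph{Other domains} We work in the abstract framework of~\cite{DFLLV}, at no extra cost. The two lemmas relate all the measures on product domains and on all perfect matching domains, including hypergraphs, for which the method of pseudo-characters gives no sensitivity theorem.

We also prove the abstract form of the theorem, \cite[Theorem 3.1]{DFLLV}, with all of its constants. For domains whose conflict bound equals their dimension, our lemmas give a stronger inequality. For the remaining domains, such as slices, the sensitivity argument is unchanged, but our bound on $D$ is only a condensed version of the certificate argument in~\cite{DFLLV}, and we claim no novelty for it.

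\paragraph{Earlier work} The definitions, the embedding of cubes by composing blocks, and the plan of applying Huang's theorem on an embedded cube all come from~\cite{DFLLV}. Our decision tree follows Midrijanis~\cite{Midrijanis}, who refined an argument of Nisan and Smolensky (see~\cite{BdW}); what we add is the substitute for monomials of top degree. The telescoping step is a hybrid argument of a familiar kind. Derivatives along disjoint transpositions were used by Keller and Klein~\cite{KK} on the slice and by Filmus, Kindler, Lifshitz and Minzer~\cite{FKLM} on $S_n$. Amireddy et al.~\cite[Proposition 4.1]{ABSSW} show that on the balanced slice, degree is determined by restrictions to cubes of transpositions.

\paragraph{Paper organization} Section~\ref{sec:setup} recalls the definitions and checks the routine inequalities. Section~\ref{sec:main} proves Theorems~\ref{thm:intro-main} and~\ref{thm:intro-cubes}; a reader interested only in these can stop there. Section~\ref{sec:general} proves the abstract theorem. Section~\ref{sec:domains} treats further domains, and recovers the inequality $\deg \leq 2s^2$ of~\cite{DFLLV} by a short induction. Section~\ref{sec:open} lists two open questions.

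\section{Basic setup} \label{sec:setup}

Apart from the step size, the notions in this section are those of~\cite{DFLLV}. Our running example is $S_n$, with $n \geq 2$.

\subsection{Defining a domain}

A \emph{domain} $\domain$ of dimension $n$ is a family of $n$-element subsets, called \emph{points}, of a finite universe $\universe$. It comes with a family of \emph{queries}. These are subsets of $\universe$ which together cover $\universe$, and each of which meets every point in exactly one element, the \emph{answer}. We identify a point $x$ with its characteristic vector $(x_e)_{e \in \universe}$.

A \emph{partial input} is a subset $z$ of a point, and its \emph{link} $\domain_z$ is the set of points containing $z$. A \emph{move} at a point $x$ is a vector $v = y - x$, where $y \neq x$ is a point. Its \emph{block} is $x \setminus y$, the set of coordinates where $v$ equals $-1$. The \emph{chunk size} $\chunk$ is the least size of a block.

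Moves at $x$ are \emph{disjoint} if their blocks are. Disjoint moves have disjoint supports: if a move inserts an element $e$, and we fix a query containing $e$, then the block of the move contains the answer of $x$ to that query.

\subparagraph{Symmetric group} The points are the perfect matchings of $K_{n,n}$, and for each vertex, the edges at that vertex form a query. Here $\chunk = 2$.

\subsection{Complexity measures}

Let $f\colon \domain \to \bits$. A block $x \setminus y$ is \emph{sensitive} at $x$ if $f(y) \neq f(x)$.

\paragraph{Degrees} The measures $\deg(f)$ and $\adeg(f)$ are the least degrees of real polynomials in the variables $x_e$ that agree with $f$ on $\domain$ exactly, and up to $1/3$, respectively.

\paragraph{Sensitivities} The largest number of disjoint sensitive blocks at a point is $\bs(f)$. Allowing only blocks of size $\chunk$ gives $s(f)$. The measure $\fbs(f)$ is the largest total of nonnegative weights on the sensitive blocks at a point, such that the blocks containing any given element weigh at most $1$ together.

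\paragraph{Certificates} A \emph{certificate} is a partial input on whose link $f$ is constant. The measure $C(f)$ is the least $m$ such that every point contains a certificate of size at most $m$. The measure $U(f)$ is the least $m$ for which some family of certificates of size at most $m$ has exactly one member inside each point.

\paragraph{Query complexities} The measure $D(f)$ is the least depth of a decision tree for $f$ which uses the queries of the domain. Its randomized versions are $R(f)$, which allows error probability $1/3$, and $R_0(f)$, which allows no errors but permits giving up with probability $2/3$. Its quantum versions are $Q(f)$, with error probability $1/3$, and $Q_E(f)$, with no error. The quantum oracle maps $|q\rangle|u\rangle$ to $|q\rangle|u \oplus a\rangle$, where $a$ encodes the answer to the query $q$.

\medskip

The following relations hold for the same reasons as on the Boolean cube.

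\begin{lemma} \label{lem:simple}
On every domain, $D \leq n$ and
\begin{gather*}
 \adeg \leq \deg \leq D, \qquad s \leq \bs \leq \fbs \leq C \leq U \leq D, \\
 \bs \leq 3R \leq 3R_0 \leq 3D, \qquad \adeg \leq 2Q \leq 2Q_E \leq 2D.
\end{gather*}
\end{lemma}
\begin{proof}
We skip the inequalities which hold by definition. Until the input is known, some query avoids all previous answers, and so reveals a new element; thus $D \leq n$. The sets of answers at the leaves of a decision tree are certificates, exactly one of which lies in each point, and $f$ is the sum of the monomials of the accepting ones; thus $U,\deg \leq D$. A certificate inside $x$ meets every sensitive block at $x$, so $\fbs \leq C$.

Tossing a coin instead of giving up shows that $R \leq R_0$. If no answer that a tree receives on $x$ lies in $x \setminus y$, then the tree runs identically on $y$. So a randomized tree with error $1/3$ hits each sensitive block with probability at least $1/3$, whence $\bs \leq 3R$.

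The entries of the quantum oracle have degree at most $1$ in $x$, so the acceptance probability after $T$ queries has degree at most $2T$; thus $\adeg \leq 2Q$. Finally, a decision tree can be run reversibly by storing all of its answers, so $Q_E \leq D$.
\end{proof}

\subsection{Admissible domains}

A domain is \emph{composable} if $x + v_1 + \dots + v_k \in \domain$ whenever $v_1,\dots,v_k$ are disjoint moves at $x$. Our bounds involve three parameters.

\begin{itemize}
\item The \emph{maximum degree} $\Delta$ is the largest number of queries containing one element.
\item Two partial inputs are \emph{separated} if some query meets them in different elements. The \emph{conflict bound} $M$ is the largest integer up to $n$ such that any two unseparated partial inputs, each of size at most $M$, lie in a common point.
\item The \emph{step size} $r$ is the least integer such that one can walk from any point $x$ to any point $y$ by moves with blocks of size at most $r$, visiting only points which contain $x \cap y$.
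\end{itemize}

\subparagraph{Symmetric group} Disjoint moves rematch disjoint sets of vertices, so $S_n$ is composable. An edge has two endpoints, so $\Delta = 2$. The union of two unseparated matchings is a matching, and extends to a perfect one, so $M = n$. We obtain $y$ from $x$ by permuting the right endpoints of the edges in $x \setminus y$, and we can do this one transposition at a time, so $r = \chunk = 2$.

\section{Relating all measures} \label{sec:main}

Throughout this section, $\domain$ is composable. Disjoint moves $v_1,\dots,v_k$ at a point $x$ span a \emph{$k$-cube} $(x;v_1,\dots,v_k)$, whose points are $x + \sum_i t_i v_i$ for $t \in \bits^k$. The \emph{restriction} of a function $f$ to this cube is
\[
 g(t_1,\dots,t_k) = f(x + t_1v_1 + \dots + t_kv_k).
\]
The \emph{cube degree} $\kappa(f)$ is the maximum of $\deg(g)$ over all restrictions $g$ of $f$.

\begin{theorem} \label{thm:cubes}
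Let $f$ be a Boolean function on a composable domain.
\begin{enumerate}[(a)]
\item $\kappa(f) \leq \deg(f)$, $\bs(f) \leq 2\kappa(f)^2$, and $\bs(f) \leq 6\adeg(f)^2$.
\item $\kappa(f) \leq \bs(f)^2$. If $r = \chunk$ then $\kappa(f) \leq s(f)^2$.
\item If $M = n$ then $D(f) \leq \Delta r \kappa(f) \bs(f)$.
\end{enumerate}
\end{theorem}

We use two published results about functions $g\colon \bits^k \to \bits$, for which the measures have their usual meaning.

\begin{theorem}[Nisan and Szegedy~\cite{NS}] \label{thm:ns}
$\bs(g) \leq 2\deg(g)^2$ and $\bs(g) \leq 6\adeg(g)^2$.
\end{theorem}

\begin{theorem}[Huang~\cite{Huang}] \label{thm:huang}
$\deg(g) \leq s(g)^2$.
\end{theorem}

\subsection{Full cubes}

Write $\partial_v f(x) = f(x+v) - f(x)$. The coefficient of $t_1 \cdots t_k$ in the restriction $g$ is $\partial_{v_1} \cdots \partial_{v_k} f(x)$, and we call the cube \emph{full} if this number is nonzero. Every monomial of $g$ picks out a full face of the cube. Hence for nonconstant $f$, the cube degree is the largest dimension of a full cube.

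A cube $(x;v_1,\dots,v_k)$ lies in a link $\domain_z$ exactly when $x$ contains $z$ and the blocks avoid $z$. Moreover, cubes can be transported:
\begin{equation} \tag{$\ast$} \label{eq:transport}
\parbox{0.85\textwidth}{If a point $w \neq x$ contains all blocks of the cube $(x;v_1,\dots,v_k)$, then $(x;v_1,\dots,v_k,w-x)$ is a cube, and hence so is its face $(w;v_1,\dots,v_k)$.}
\end{equation}
Indeed, the new block $x \setminus w$ avoids the old ones.

Our first lemma shortens the edges of a full cube.

\begin{lemma} \label{lem:shorten}
If a link contains a full $k$-cube, then it contains a full $k$-cube whose blocks all have size at most $r$.
\end{lemma}
\begin{proof}
Let $(x;v_1,\dots,v_k)$ be a full cube in $\domain_z$, with blocks $A_1,\dots,A_k$. By~\eqref{eq:transport}, the function $h = \partial_{v_2} \cdots \partial_{v_k} f$ is defined at every point containing $A_2 \cup \dots \cup A_k$. Fullness says that $h(x) \neq h(x+v_1)$.

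Walk from $x$ to $x + v_1$ by moves with blocks of size at most $r$, through points containing $x \setminus A_1$. All these points contain $z$ and $A_2,\dots,A_k$, and some two consecutive ones satisfy $h(w) \neq h(w')$. Then $(w;w'-w,v_2,\dots,v_k)$ is a full cube in $\domain_z$. Its first block has size at most $r$, and its other blocks are unchanged. Now do the same for each of the other moves.
\end{proof}

Our second lemma uses full cubes to choose queries.

\begin{lemma} \label{lem:tree}
If $M = n$ then $D(f) \leq \Delta r \kappa(f) \bs(f)$.
\end{lemma}
\begin{proof}
We query the input $x$ in rounds. Let $z$ be the set of answers received so far. If $f$ is constant on $\domain_z$, we output its value. Otherwise $\domain_z$ contains a full $1$-cube. Choose a full cube $(u;v_1,\dots,v_k)$ in $\domain_z$ with $k$ as large as possible. By Lemma~\ref{lem:shorten} we may assume that the union $\rho$ of its blocks has size at most $r\kappa(f)$. Ask all queries that meet $\rho$; there are at most $\Delta r \kappa(f)$ of them.

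Let $A \subseteq x$ be the set of answers to these queries. Since $\rho$ and $z$ are disjoint subsets of $u$, no query meets both, and so $A$ is disjoint from $z$. We claim that $A$ contains a sensitive block at $x$. Different rounds then yield disjoint sensitive blocks, so there are at most $\bs(f)$ rounds.

No query meets both $\rho$ and $x \setminus A$. These two sets are therefore disjoint and unseparated, and since $M = n$, some point $w$ contains both. Note that $w \supseteq x \setminus A \supseteq z$. By~\eqref{eq:transport}, $(w;v_1,\dots,v_k)$ is a cube. It is full, since otherwise $(u;v_1,\dots,v_k,w-u)$ would be a full $(k+1)$-cube in $\domain_z$. So $f$ takes both values on it, and one of its points $y$ satisfies $f(y) \neq f(x)$. As $y \supseteq w \setminus \rho \supseteq x \setminus A$, the sensitive block $x \setminus y$ lies in $A$.
\end{proof}

\subsection{Main theorem}

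\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
We may assume that $f$ is not constant.

(a) A restriction $g$ arises by an affine substitution, so $\deg(g) \leq \deg(f)$ and $\adeg(g) \leq \adeg(f)$. The moves witnessing $\bs(f)$ span a cube on which $\bs(g) \geq \bs(f)$. Apply Theorem~\ref{thm:ns} to this $g$.

(b) By Lemma~\ref{lem:shorten} with $z = \emptyset$, there is a full $\kappa(f)$-cube whose blocks have size at most $r$. By Theorem~\ref{thm:huang}, the restriction of $f$ to it has at least $\sqrt{\kappa(f)}$ sensitive coordinates at some $t$. At the corresponding point of $\domain$, these coordinates are disjoint moves $\pm v_i$ which change the value of $f$. Their blocks have size at most $r$, and so exactly $\chunk$ if $r = \chunk$.

(c) This is Lemma~\ref{lem:tree}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intro-main} and~\ref{thm:intro-cubes}]
For $S_n$ we have $\Delta = r = \chunk = 2$ and $M = n$, so Theorem~\ref{thm:cubes} gives Theorem~\ref{thm:intro-cubes}. In particular, $D \leq 8s^6$. By Lemma~\ref{lem:simple}, every measure is at most $D$. By the same lemma and $\bs \leq 6\adeg^2$, the sensitivity $s$ is bounded by a polynomial in every measure.
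\end{proof}

\subparagraph{Note} Aaronson et al.~\cite{ABKRT} proved that $\deg(g) = O(\adeg(g)^2)$ for Boolean functions on $\bits^k$. Hence $\kappa(f) = O(\adeg(f)^2)$, and on $S_n$ we also obtain $D = O(\adeg^4) = O(Q^4)$.

\section{Arbitrary conflict bound} \label{sec:general}

The abstract theorem of~\cite{DFLLV} involves one more parameter. The \emph{block sensitivity ratio} $\beta$ is the largest number such that for all points $x \neq y$ there are at least $\beta|x \setminus y|$ points $z_i$ with $x \setminus z_i \subsetneq x \setminus y$ and with the sets $y \setminus z_i$ pairwise disjoint. Note that each $z_i$ contains $x \cap y$ and differs from $y$.

\begin{theorem}[{\cite[Theorem 3.1]{DFLLV}}] \label{thm:general}
Every Boolean function $f$ on a composable domain satisfies the inequalities of Lemma~\ref{lem:simple}, the inequality $\bs(f) \leq 6\adeg(f)^2$, and
\begin{equation} \tag{+} \label{eq:general}
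 D(f) \leq \beta^{-2} \max(\Delta, n/M) \bs(f)^4.
\end{equation}
The maximum can be replaced by $\Delta$ if $C(f) \leq M$, or $\bs(f) \leq \sqrt{\beta M}$, or $\adeg(f) \leq \sqrt[4]{\beta M/36}$.

Consequently, if $\Delta = O(1)$ and $\beta = \Omega(1)$, then all measures other than $s$ are polynomially related, provided that $M = \Omega(n)$ or that one of these three conditions holds.
\end{theorem}

Only the bounds on $D(f)$ remain to be proved. When $M = n$, Section~\ref{sec:main} gives a better one.

\begin{lemma} \label{lem:step}
We have $1 \leq r \leq 1/\beta$. Hence if $M = n$ then $D(f) \leq \beta^{-1} \Delta \bs(f)^3$.
\end{lemma}
\begin{proof}
We join $x$ to $y$ by induction on $|x \setminus y|$. If $|x \setminus y| \leq 1/\beta$, one move suffices. Otherwise there are at least two points $z_i$. The sets $y \setminus z_i$ are disjoint nonempty subsets of $y \setminus x$, so both $|x \setminus z_1|$ and $|y \setminus z_1|$ are smaller than $|x \setminus y|$. Since $z_1 \supseteq x \cap y$, we can concatenate walks from $x$ to $z_1$ and from $z_1$ to $y$. The second statement follows from parts (b) and (c) of Theorem~\ref{thm:cubes}.
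\end{proof}

For smaller $M$ we use the classical route through certificates~\cite{Nisan,BdW}, as in~\cite{DFLLV}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $b = \bs(f)$ and $C = C(f)$. We first show that $C \leq b^2/\beta$. At a point $x$, take a maximal family of disjoint sensitive blocks of size at most $b/\beta$. Its union $c$ has size at most $b^2/\beta$. If $c$ is not a certificate, choose $y \supseteq c$ with $f(y) \neq f(x)$ and $|x \setminus y|$ minimal. By maximality of the family, $|x \setminus y| > b/\beta$, so there are more than $b$ points $z_i$. They contain $c$ and are closer to $x$, so $f(z_i) = f(x)$. Thus $y$ has more than $b$ disjoint sensitive blocks, a contradiction.

Next we show that $C \leq M$ implies $D(f) \leq \Delta C^2$. As long as the answers do not determine $f$, choose a point $u \in f^{-1}(1)$ containing them, and ask all queries that meet a smallest certificate inside $u$. Suppose that $f$ is undetermined after $j$ such rounds. Take a point of $f^{-1}(0)$ containing all the answers, and a smallest certificate $c$ inside it. In each round, no point contains both $c$ and the chosen certificate, so one of the queries asked separates them. Its answer lies in $c \setminus u$, and so was not seen in earlier rounds. Not all of $c$ has been seen, so $j < C$. Hence there are at most $C$ rounds, each of at most $\Delta C$ queries.

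If $C > M$ then $D(f) \leq n \leq (n/M)C^2$, and~\eqref{eq:general} follows in both cases. Finally, the third condition implies the second since $b \leq 6\adeg(f)^2$, and the second implies the first since $C \leq b^2/\beta$.
\end{proof}

\section{Examples of domains} \label{sec:domains}

\subsection{Three families}

\paragraph{Product domains} The points are the words in $[m_1] \times \dots \times [m_n]$, where $m_i \geq 2$, viewed as sets of pairs $(i,x_i)$. A query reads one coordinate. These domains are composable, with $\Delta = r = \chunk = 1$ and $M = n$.

\paragraph{Perfect matching domains} Fix $n \geq 2$ and positive integers $\lambda_1,\dots,\lambda_m$ with sum $|\lambda| \geq 2$. Take $m$ parts, the $i$th consisting of $\lambda_i n$ vertices. A hyperedge has $\lambda_i$ vertices in part $i$ for every $i$, a point is a partition of the vertices into hyperedges, and a query asks for the hyperedge covering a given vertex. The arguments given for $S_n$ show that the domain is composable, with $\Delta = |\lambda|$ and $M = n$. We obtain $y$ from $x$ by permuting, within each part, the vertices covered by $x \setminus y$. A transposition of vertices changes either two hyperedges or none, and no move changes just one, so $r = \chunk = 2$.

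\paragraph{Multislices} Fix positive integers $\lambda_1,\dots,\lambda_m$ with sum $n$, where $m \geq 2$. The points are the words in $[m]^n$ in which each color $j$ occurs $\lambda_j$ times, and a query reads one coordinate. A move rearranges the colors within its own block, so the domain is composable, with $\Delta = 1$ and $r = \chunk = 2$. Two unseparated partial inputs of size at most $\frac12\min_j \lambda_j$ cannot together overuse a color, so $M \geq \lfloor \frac12 \min_j \lambda_j \rfloor$.

To bound $\beta$, choose a permutation $\sigma$ of the coordinates where $x$ and $y$ differ, such that $y_{\sigma(i)} = x_i$. Exchanging coordinates $i$ and $\sigma(i)$ in $y$ repairs coordinate $i$. Every cycle of $\sigma$ has some length $\ell \geq 2$, and contains $\lfloor \ell/2 \rfloor \geq \ell/3$ disjoint pairs $\{i,\sigma(i)\}$. Thus $\beta \geq 1/3$.

\medskip

Theorems~\ref{thm:cubes} and~\ref{thm:general} now give the following.

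\begin{corollary}
On all these domains, $\bs \leq 2s^4$. All measures, including sensitivity, are polynomially related on product domains, on perfect matching domains with $|\lambda| = O(1)$, and on multislices with $\min_j \lambda_j = \Omega(n)$.
\end{corollary}

\subsection{Degree and sensitivity}

On $S_n$, pseudo-characters give the explicit bound $\deg \leq 2s^2$~\cite[Section 5]{DFLLV}. We did not need it above, but it too has an elementary proof.

\begin{proposition} \label{pro:degree}
On all these domains, every $f\colon \domain \to \RR$ satisfies $\deg(f) \leq \chunk\kappa(f)$. Hence $\deg(f) \leq \chunk s(f)^2$ if $f$ is Boolean.
\end{proposition}
\begin{proof}
A \emph{swap} exchanges two symbols in one coordinate of a product domain, two vertices in one part of a perfect matching domain, or two coordinates of a multislice. Swaps generate a group $G$ which permutes $\universe$ and is transitive on $\domain$. Given a swap $\tau$, the answers to the $\chunk$ queries at the affected coordinates or vertices partition $\domain$ into links $\domain_z$ with $|z| \leq \chunk$. Each link is a single point or a smaller domain of the same kind. On it, $\tau$ is either the identity or the addition of a fixed move $v$ with block $z$.

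We use induction on $\kappa = \kappa(f)$. If $\kappa = 0$ then $f$ is constant. Otherwise, let $V$ be the space of functions of degree at most $\chunk\kappa$, and let $h = f \circ \tau - f$. On each link, $h$ equals $0$ or $\partial_v f$. In the latter case, adding the move $v$ to a full cube for $h$ in $\domain_z$ gives a full cube for $f$. So $h$ has cube degree at most $\kappa - 1$ on $\domain_z$, and by induction it agrees there with a polynomial $P_z$ of degree at most $\chunk(\kappa-1)$. Therefore
\[
 f \circ \tau - f = \sum_z P_z \prod_{e \in z} x_e \in V.
\]
Since $V$ is invariant under $G$, telescoping gives $f \circ \sigma - f \in V$ for all $\sigma \in G$. The average of $f \circ \sigma$ over $G$ is a constant, so $f \in V$. The last statement follows from Theorem~\ref{thm:cubes}(b).
\end{proof}

\subparagraph{Note} This matches the bounds of~\cite{DFLLV} for product domains, $S_n$ and multislices. For perfect matchings of $K_{2n}$, Section~5.4 of the preprint states $\deg \leq s^2$, but the factor $2$ cannot be dropped. In $K_6$ a matching has three edges, so $s \leq 1$. There are $15$ matchings, while the $15$ edge variables are linearly dependent and span the constants. So the indicator of some matching has degree at least $2$.

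\section{Open questions} \label{sec:open}

\paragraph{Degree without symmetry} The proof of Proposition~\ref{pro:degree} averages over a group. For a Boolean function on an arbitrary composable domain with $M = n$ and $\Delta, r = O(1)$, Theorem~\ref{thm:cubes} gives only $\deg = O(\kappa^3)$. Is $\deg = O(\kappa)$ in this generality?

\paragraph{Vector spaces} The relations between complexity measures on the Grassmann scheme remain open~\cite{DFLLV,FI}. Is there a notion of cube in that setting for which an analog of~\eqref{eq:transport} holds?

\end{document}
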